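\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}\ }
\begin{document}

\title{Tails of the Resistance Distribution of Critically Disordered Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine both tails of the distribution of resistance fluctuations of a
thin film at the conductor-insulator transition. The film is an $N\times N$
square-lattice resistor network in the steady state of breaking and recovery
processes, at vanishing or weak bias, anywhere in the critical window. Let
$\rho(n)$ be the average resistance of a conducting $n\times n$ sample. We
prove that, for all $1\le k\le N^2$, the resistance levels reached with
probability $e^{-k}$ in the upper and in the lower tail are, up to constant
factors, $k\rho(N/\sqrt k)$ and $\rho(N/\sqrt k)$. Their ratio is of order
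$k$, whatever the value of the conductivity exponent. It follows that
non-Gaussianity persists in the large size limit, as simulations have
indicated. However, no limiting distribution is of the
Bramwell-Holdsworth-Pinton form, or of any other generalized Gumbel form: the
upper tail decays faster than exponentially and the support is a half-line.
\end{abstract}

\maketitle

\centerline{Keywords: Non-Gaussian distributions, Resistor networks,
Critical percolation, Large deviations}

\section{INTRODUCTION}

At a critical point a sample cannot be cut into many nearly independent parts,
and the central-limit theorem does not fix the distribution of its global
observables. Bramwell, Holdsworth and Pinton (BHP) observed that one
asymmetric curve describes such fluctuations in very different correlated
systems \cite{bhp}. In terms of the fluctuation $y$, normalized to zero mean
and unit variance, this curve is usually represented by the generalized Gumbel
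density \cite{bhp2}
\begin{equation}
\Pi(y)\propto\exp\{a[\,b(y-y_0)-e^{b(y-y_0)}]\},\qquad a\simeq\pi/2 .
\label{gumbel}
\end{equation}
One of its tails is exponential and the other is doubly exponential. Pennetta,
Alfinito, Reggiani and Ruffo \cite{parr,parr2} simulated the Stationary and
Biased Resistor Network (SBRN) model \cite{sbrn} of a conducting film. Near
the critical point, where the intrinsic disorder approaches the percolation
threshold and the breakdown current becomes small, they found that the
resistance fluctuations remain non-Gaussian for sizes between $100$ and $150$
and are well fitted by the BHP curve. A fit cannot establish either property
in the large size limit.

Analytical information on this distribution is more limited. Harris, Meir and
Aharony obtained two-terminal resistance distributions near the threshold in
$6-\epsilon$ dimensions \cite{hma}. In two dimensions the closest rigorous
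work is that of Dankovi\'c, Markering, Miller and Yuan \cite{dmmy}, which
builds on Ref.~\cite{amy}. For critical site percolation on the triangular
lattice they proved that the resistance metric has a scaling limit, that the
mean and the fixed quantiles of the resistance of a box are comparable and
equal to $N^{\zeta+o(1)}$, and that deviations are superpolynomially rare.
They also noted that their tightness argument uses only estimates available on
the square lattice. These results do not give the rate of decay of the tails,
which is the distinctive feature of Eq.~(\ref{gumbel}).

Here, we obtain matching upper and lower bounds for both tails on the square
lattice. They hold throughout the critical window and over the whole range of
possible resistances, from order $1$ to order $N^2$. They confirm the
persistence of non-Gaussianity and exclude the BHP distribution as a limit law
at weak bias. The physical picture is a blob construction, of the kind used for
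stretched polymers \cite{pincus} and for the volume of the largest critical
cluster \cite{kiss}. At a cost exponential in $k$, the film can be divided
into $k$ critical blobs whose mutual connections are prescribed. The largest
resistances arise from blobs in series and the smallest from rows of blobs in
parallel. Most of the work consists in proving that these arrangements can be
realized and that no other mechanism does better. We use classical crossing
and arm estimates, but neither conformal invariance nor the results of
Ref.~\cite{dmmy}.

\section{MODEL}

The film is the portion $[0,N]^2$ of the square lattice, with perfectly
conducting bars on its left and right sides. Each bond is either regular, with
unit resistance at the substrate temperature $T_0$, or broken and insulating.
In the SBRN model \cite{sbrn,parr} an iteration consists of a breaking stage
and a recovery stage. In these stages the bonds switch independently, with
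probabilities $W_D=\exp(-E_D/k_BT_e)$ and $W_R=\exp(-E_R/k_BT_e)$. The
temperature $T_e$ of the bond $e$ exceeds $T_0$ by a constant times a local
average of the Joule power, and its resistance is linear in $T_e$. When the
bars are disconnected we let the evolution continue with no current. The
resistance $R_N$ is recorded whenever it is finite.

For vanishing external current $I$ the bonds evolve independently. The steady
state is then bond percolation with a defect fraction
$p\simeq W_D/(W_D+W_R)$, which is critical at $p=1/2$. We work with this
measure $\Pb$, and return to $I>0$ at the end. We write $\Pb^*$ for $\Pb$
conditioned on $R_N<\infty$, and
\[
\rho(n)=\Ex[R_n\,|\,R_n<\infty].
\]
Let $\xi(p)$ be the correlation length defined through crossing probabilities
\cite{kesten,nolin}, with $\xi(1/2)=\infty$. We fix any $\Lambda>0$ and
consider the critical window
\begin{equation}
N\le\Lambda\,\xi(p),\qquad 1/4\le p\le 3/4 .
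\label{window}
\end{equation}
Positive constants $c,C$ may depend on $\Lambda$, but not on $p$, $N$ or the
other scales. The notation $f\asymp g$ means $cg\le f\le Cg$.

Distances are in the maximum norm, and lengths are rounded to integers without
comment. $B(x,r)$ is the box of radius $r$ around $x$, and $A(x;r,r')$ is the
annulus with radii $r<r'$. Paths, circuits and clusters consist of regular
bonds, while dual paths cross broken bonds. The clusters of a region use only
the bonds of that region. An annulus is {\em split} if two distinct clusters
of it join its two boundaries.

We use the following known facts. They hold for some $\kappa\in(0,1)$ at all
scales up to $10N$. Their validity in the whole window (\ref{window}) is part
of Kesten's near-critical theory \cite{kesten,nolin}.

(P1) A rectangle of fixed aspect ratio is crossed lengthwise by a path with
probability at least $c$, and likewise by a dual path. Consequently
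\cite{grimmett}, $A(x;r,r')$ is crossed with probability at most
$C(r/r')^\kappa$, and a $d\times h$ rectangle with $d\ge h$ is crossed
lengthwise with probability between $e^{-Cd/h}$ and $e^{-cd/h}$. By the BK
inequality, the number of bond-disjoint crossings of an annulus of fixed shape
has a geometric tail.

(P2) The probability $\pi_4(r,r')$ of four alternating arms across $A(x;r,r')$
is at most $C(r/r')^{1+\kappa}$ (Garban's appendix to Ref.~\cite{ss}; see also
Ref.~\cite{bn}). A split annulus has four such arms. A union bound over a
segment of length $d\ge r$ therefore gives
\begin{equation}
\Pb[A(z;r,r')\text{ is split for some $z$ on the segment}]
\le C\,(d/r)\,(r/r')^{1+\kappa}.
\label{line}
\end{equation}
Three alternating arms across a half-annulus have probability at most
$C(r/r')^2$ \cite{nolin,dmt}.

(P3) In an $n\times n$ film, call a box {\em pivotal} if it is connected to
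both bars and meets every path between them. For $x$ at distance at least
$n/4$ from the boundary and $r\le n/20$, the box $B(x,r)$ is pivotal with
probability $\asymp\pi_4(r,n)$. Moreover $\pi_4(r,n)\asymp\pi_4(4r,n)$ and
$\pi_4(r,n)\ge c(r/n)^{2-\kappa}$ \cite{kesten,nolin,dmt}.

(P4) Suppose that two events are both increasing in a set of bonds $S_+$, both
decreasing in a disjoint set $S_-$, and depend on no other common bond. Then
they are positively correlated \cite{kesten}. This is the Harris-FKG
inequality applied conditionally on the remaining bonds.

We also use the variational form of the conductance \cite{duffin,lp}. For sets
of nodes $U,V$,
\begin{equation}
\frac1{R(U,V)}=\min\Big\{\sum_e\mu_e^2:\ \mu\ge0,\
\sum_{e\in\gamma}\mu_e\ge1\text{ for every path $\gamma$ from $U$ to $V$}\Big\}.
\label{duffin}
\end{equation}
The same formula defines the conductance of any family of paths, and it has
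two immediate consequences. If every path of a family contains a path from one
of several other families, its conductance is at most the sum of theirs
(parallel rule). If every path from $U$ to $V$ crosses each of several disjoint
squares between given opposite sides, $R(U,V)$ is at least the sum of their
resistances (series rule). Finally \cite{lp}, the resistance between nodes is
a metric, it decreases when bonds are added, and
$|f(u)-f(v)|^2\le R(u,v)\,{\cal D}(f)$ for any potential $f$ with dissipated
power ${\cal D}(f)$.

\section{RESULTS}

Let $R_+(k)$ be the smallest $r$ with $\Pb^*[R_N>r]\le e^{-k}$, and let
$R_-(k)$ be the largest $r$ with $\Pb^*[R_N<r]\le e^{-k}$. Our main result is
the following.

\medskip\noindent{\bf Theorem.} {\em In the window (\ref{window}), for all
$1\le k\le N^2$,
\begin{equation}
R_+(k)\asymp k\,\rho(N/\sqrt k),\qquad R_-(k)\asymp\rho(N/\sqrt k).
\label{main}
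\end{equation}
In particular $R_+(k)/R_-(k)\asymp k$. Furthermore, for $1\le m\le n\le N$,}
\begin{equation}
c\,(n/m)^{\kappa}\le\rho(n)/\rho(m)\le C\,(n/m)^{2-\kappa}.
\label{growth}
\end{equation}

We first bound the resistance from above in terms of an auxiliary scale
$\psi(n)$. We then show that elements of resistance of order $\psi(n)$ can be
isolated and inserted in series, which identifies $\psi$ with $\rho$ and
settles the upper tail. The lower tail and the consequences for the shape of
the distribution come last. Note that $1/2\le R_n\le(n+1)^2$ whenever $R_n$ is
finite, so bounded sizes can always be absorbed in the constants.

\step{1. Upper bounds on the resistance}
Call a cluster of a square $Q$ of side $n\ge4$ {\em large} if its diameter is
at least $n/10$. The resistance diameter of a cluster is the largest
resistance between two of its nodes. Let $X(Q)$ be the sum of the resistance
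diameters of the large clusters of $Q$, and define $\psi(n)$ by
\[
\Ex\exp[X(Q)/\psi(n)]=2 .
\]
Thus $\psi(n)$ is the exponential Orlicz norm of $X(Q)$. Since $R_n\le X(Q)$
when $R_n$ is finite, we have $\rho(n)\le C\psi(n)$.

Let $m\ge4$, and take a rectangle of area ${\cal A}$ with both sides at least
$m$. Cover it with squares $Q_i$ of side $m$ contained in it, placed at steps
$\lfloor m/2\rfloor$, with a last row and column flush with the boundary.
There are at most $9{\cal A}/m^2$ squares, and they form $16$ classes of
mutually disjoint ones. For each node $y$, some $Q_i$ contains the part of
$B(y,m/4)$ lying in the rectangle.

Hence a cluster of the rectangle with diameter at least $m/2$ is a union of
large clusters of the $Q_i$. Any two of its nodes are linked by a chain of
distinct such clusters in which consecutive ones share a node. By the triangle
inequality, the resistance diameters of all clusters of diameter at least
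$m/2$ add up to at most $\Sigma=\sum_iX(Q_i)$. H\"older's inequality over the
$16$ classes gives
\begin{equation}
\Ex\exp\frac{\Sigma}{16\,\psi(m)}\le 2^{9{\cal A}/(16m^2)}\le e^{{\cal A}/m^2}.
\label{mgf}
\end{equation}

For $4\le m\le n/5$ we have $X(Q)\le\Sigma$, and therefore
\begin{equation}
\psi(n)\le9(n/m)^2\psi(m),\qquad \rho(n)\le C(n/m)^{2-\kappa}\psi(m).
\label{sub}
\end{equation}
The first bound is the triangle inequality for the norm. For the second, only
the squares met by a spanning cluster are needed to bound $R_n$. Such a square
is connected to distance $n/4$ by bonds outside it. This event is independent
of $X(Q_i)$ and has probability at most $C(m/n)^\kappa$.

\step{2. Elements, cables and insulation}
Let ${\cal G}(\ell,t)$ be the event that the rectangle
$[-3\ell,3\ell]\times[-\ell,\ell]$ is crossed lengthwise while the square
$B(0,2\ell)$ has left-right resistance at least $t$. We call this an {\em
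element}. Its protruding ends allow it to be connected to other objects without
being short-circuited.

Suppose $\Pb[{\cal G}(\ell,t)]\ge c$. Let $\Gamma$ be a self-avoiding curve of
$|\Gamma|$ steps on a coarse lattice of mesh $s=20\ell$. Its {\em core} is its
$\ell$-neighborhood. Select some of its steps, and place a square of radius
$2\ell$ at the midpoint of each. A {\em cable} is the event that the core
contains a path following $\Gamma$ from end to end, and that every selected
square has resistance at least $t$ in the direction of $\Gamma$.

A cable has probability at least $e^{-C|\Gamma|}$. Indeed, we may require an
element at each selected step, and these events are independent. We join their
ends by $O(|\Gamma|)$ crossings of rectangles in the core outside the squares,
and apply (P1) and (P4). The cable event is decreasing in the bonds with an end
outside the core.

We say that a set $S$ of bonds is {\em $w$-insulating} if no path made of
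bonds of $S$ has diameter $w$ or more. This event is decreasing and depends
only on $S$. If $S$ lies in a square of side $n\ge w$, its probability is at
least $e^{-Cn^2/w^2}$, because it suffices that $O(n^2/w^2)$ small annuli are
not crossed.

\step{3. Existence of elements}
Call a scale $n$ {\em $g$-dominant} if $\psi(m)\le g(m/n)^{\kappa/2}\psi(n)$
for all $4\le m\le n$. We prove that, with constants depending on $g$,
\begin{equation}
\Pb[{\cal G}(n,c\psi(n))]\ge c\qquad\text{for every $g$-dominant $n\le N$.}
\label{element}
\end{equation}

We may assume $n$ large. Let $Q$ be the square of side $n$ centered at the
origin, let $R_Q$ denote resistances inside $Q$, and write $X=X(Q)$,
$\psi=\psi(n)$. Take for $m$ a fixed fraction of $n$, at most $1/5$, such that
$32\psi(m)\le\psi$. Equation (\ref{mgf}) gives $\Ex e^{2X/\psi}\le C$. By the
Cauchy-Schwarz inequality,
\[
2\le e^{1/2}+\big(C\,\Pb[X\ge\psi/2]\big)^{1/2}.
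\]
Thus $\Pb[X\ge\psi/2]\ge\epsilon$ for a constant $\epsilon>0$.

We now choose integers $M_0,M_1$ and lengths
$d_0\gg d_1\gg d_2\gg h\gg d_3\gg d_4\gg w$, all small fixed fractions of $n$.
They are chosen in order of appearance, so that each property below fails with
probability at most $\epsilon/20$. The word ``line'' refers to the vertical
lines with abscissa in $h\mathbb Z$ that meet $Q$.

\begin{enumerate}
\item[(i)] $Q$ has at most $M_0$ large clusters. Set $\theta=\psi/(20M_0)$.
\item[(ii)] Two nodes of a large cluster that are joined in $Q$ by a path of
diameter at most $d_0$ have $R_Q\le\theta$.
\item[(iii)] No path in $Q$ of diameter at least $d_0/2$ stays within $2d_1$
of $\partial Q$.
\item[(iv)] Let $Q'$ be $Q$ minus a collar of width $d_2$. Distinct clusters
of $Q'$ of diameter at least $d_1$ are not connected in $Q$.
\item[(v)] Every path in $Q$ of diameter at least $d_1$ meets a line.
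\item[(vi)] No annulus $A(z;d_3,d_2/2)$ with $z\in Q$ on a line is split.
\item[(vii)] $Q$ contains at most $M_1$ bond-disjoint paths of diameter at
least $d_3$. Set $t=\theta/M_1$.
\item[(viii)] Property (ii) holds with $2d_4$ and $t/4$ in place of $d_0$ and
$\theta$.
\item[(ix)] No annulus $A(z;20w,d_4)$ with $z\in Q$ on a line is split.
\end{enumerate}

Properties (i) and (vii) follow from the BK bound in (P1), (iii) and (v) from
the bound on thin rectangles, and (vi) and (ix) from Eq.~(\ref{line}). For
(ii), use the covering of step 1 with $m=4d_0$. The two nodes lie in one large
cluster of some $Q_i$, so by dominance the failure probability is at most
$C(n/m)^2\exp[-c(n/m)^{\kappa/2}]$. Property (viii) is obtained in the same
way.

For (iv) we add the collar to $Q'$ one cell of side $d_2$ at a time, in the
spirit of Ref.~\cite{ss}. If (iv) fails, some cell touches two previously
distinct clusters of diameter at least $d_1$. Take $d_2\ll d\ll d_1$. If the
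cell is within $d$ of a corner, there is an arm from distance $2d$ to distance
$d_1/4$ of that corner. Otherwise the two clusters, and a dual path separating
them, give three alternating arms in a half-annulus of radii $2d_2$ and $d/2$.
The total probability is at most $C(d/d_1)^\kappa+C(n/d_2)(d_2/d)^2$. This is
small if we choose first $d$ and then $d_2$.

With probability at least $\epsilon/2$, both $X\ge\psi/2$ and (i)--(ix) hold.
Then some large cluster ${\cal C}$ has nodes $u,v$ with
$R_Q(u,v)\ge10\theta$. Follow a path in ${\cal C}$ from $u$ up to distance
$d_0/2$. By (iii) it has a portion in $Q'$ of diameter at least $d_1$, and by
(v) this portion has a node $u'$ on a line. Define $v'$ likewise. By (ii),
$R_Q(u',v')\ge8\theta$. By (iv), a self-avoiding path $\gamma\subset Q'$ joins
$u'$ to $v'$.

The ends of $\gamma$ may be screened by $\gamma$ itself, so we look for a piece
of it whose ends can be reached from outside. Let $\Gamma$ be the serpentine
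that arrives horizontally from abscissa $-3n$, runs down and up the successive
lines, turning at heights $\pm3n/4$, and leaves horizontally to abscissa $3n$.
To each node of $\gamma$ within $5w$ of a line assign a label, namely the arc
length along $\Gamma$ of its horizontal projection on that line.

Cut $\gamma$ at a node of minimal label and at one of maximal label. From the
later of these two nodes, proceed to the last node at which the label takes its
opposite extreme over the rest of $\gamma$, and cut there. Continue in this
way, alternating minima and maxima. Stop as soon as the labels on the rest of
$\gamma$, including the current node, span at most $d_3$. Do the same backwards
from the earlier node.

On each piece between consecutive cuts, all labels lie between those of the two
ends. The last cut lies in $B(v',d_3)$. By (vi) it is joined to $v'$ inside
$B(v',d_2/2)$, so by (ii) its resistance to $v'$ is at most $\theta$. The same
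holds at $u'$. The same argument shows that the labels on the whole of $\gamma$
span more than $d_3$. Hence every piece has ends at distance at least $d_3$,
and by (vii) there are at most $M_1$ pieces. One of them therefore has ends
$y,y'$ with
\[
R_Q(y,y')\ge6\theta/M_1=6t .
\]

Let $y$ have the smaller label. Round its label down, and that of $y'$ up, to
multiples of $w$, and call $z,z'$ the corresponding points of $\Gamma$. Let
$\Gamma_-$ be the part of $\Gamma$ before $z$, and $\Gamma_+$ the part after
$z'$. Let $Z$ be the set of nodes of $Q'$ farther than $5w$ from
$\Gamma_-\cup\Gamma_+$. Because its labels lie between those of its ends, the
piece is contained in $Z\cup B(z,5w)\cup B(z',5w)$.

Put $T=B(z,10w)$ and $\hat T=B(z,20w)$, and define $T',\hat T'$ likewise. By
(ix) and (viii), every node of ${\cal C}\cap\hat T$ has resistance at most
$t/4$ to $y$, and similarly for $\hat T'$ and $y'$. By (ix), no other cluster
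of $Q$ meets both boxes. Let $f$ be the potential on ${\cal C}$ with $f(y)=0$
and $f(y')=1$, so that ${\cal D}(f)\le1/(6t)$. Then $f\le1/4$ on
${\cal C}\cap\hat T$ and $f\ge3/4$ on ${\cal C}\cap\hat T'$. The test potential
$2f-1/2$, truncated to $[0,1]$, gives $R_Q(\hat T,\hat T')\ge t$.

The pair $(z,z')$ takes a bounded number of values. For one fixed pair, the
following event ${\cal O}$ therefore has probability at least $c$:
\begin{itemize}
\item a path in $Z\cup T\cup T'$ joins $B(z,6w)$ to $B(z',6w)$;
\item the paths from $\hat T$ to $\hat T'$ within the $w$-neighborhood
$\hat Z\subset Q$ of $Z$ have conductance at most $1/t$.
\end{itemize}
Call the $w$-neighborhoods of $\Gamma_\pm$ the leads. Let $S$ be the set of
bonds of $B(0,2n)$ with an end outside the union of $Z$, $T$, $T'$ and the
leads. Let ${\cal P}$ be the event that $A(z;6w,10w)$ and $A(z';6w,10w)$
contain surrounding circuits, that each lead contains a path from end to end,
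and that $S$ is $w$-insulating. Then $\Pb[{\cal P}]\ge c$. Both ${\cal O}$ and
${\cal P}$ are increasing in the bonds of $T$, $T'$ and the leads, and
decreasing in $S$. They share no other bond, so (P4) gives
$\Pb[{\cal O}\cap{\cal P}]\ge c$.

On ${\cal O}\cap{\cal P}$ the rectangle $[-3n,3n]\times[-n,n]$ is crossed. By
insulation, a left-right crossing of $B(0,2n)$ stays within $w$ of $Z$, $T$,
$T'$ and the leads. Outside the interiors of $\hat T$ and $\hat T'$, this
allowed region has three mutually separated parts: $\hat Z$, a tube around
$\Gamma_-$, and a tube around $\Gamma_+$. The crossing starts in the first tube
and ends in the second, and only $\hat Z$ meets both boxes. It must therefore
contain a path from $\hat T$ to $\hat T'$ in $\hat Z$. The square $B(0,2n)$
thus has resistance at least $t=\psi/(20M_0M_1)$, which proves
Eq.~(\ref{element}).

\step{4. Insertion of elements at a bottleneck}
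Assume $\Pb[{\cal G}(\ell,t)]\ge c$. Let $s=20\ell$, $r=L\ell$ and $B=B(x,r)$,
with $L$ a multiple of $20$. Call $B$ {\em clean} if none of the annuli
$A(z;2\eta r,r/4)$ and $A(z;4s,\eta r/2)$ with $z\in\partial B$ is split. This
event depends only on $A(x;3r/4,5r/4)$. By Eq.~(\ref{line}), it fails with
probability at most $C\eta^\kappa+CL(\eta L)^{-1-\kappa}$. We can make this
smaller than any given $q>0$ by fixing $\eta$ small and then $L$ large.

Consider a square network containing $B(x,2r)$, and two sets of nodes $U,V$
outside that box. The bonds outside $B(x,2r)$ may be frozen in any state. For
$\tau<\infty$ define two events.
\begin{itemize}
\item ${\cal E}$: the box $B$ is clean, every path from $U$ to $V$ meets
$B(x,r/2)$, and $R(U,B)\le\tau$, $R(V,B)\le\tau$.
\item ${\cal F}$: there are two squares in $B$, at least $\ell$ apart and each
of resistance at least $t$, that are crossed by every path from $U$ to $V$.
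Moreover, $R(U,V)\le L\tau$ once the regular bonds of $B(x,2r)$ are given zero
resistance.
\end{itemize}
We claim that, with a constant depending on $L$,
\begin{equation}
\Pb[{\cal F}]\ge c\,\Pb[{\cal E}].
\label{insert}
\end{equation}

The boundary of $B$ is covered by the boxes $B(z,s)$ around its $2L/5$ coarse
sites $z\in x+s\mathbb Z^2$. On ${\cal E}$, the parallel rule provides sites
$z,z'$ with the following property.

(a) The paths from $U$ that first hit $B$ in $B(z,s)$, stopped there, have
resistance at most $L\tau/2$. The same holds for $V$ and $z'$.

In the network with $B(x,r/2)$ removed, $U$ and $V$ are disconnected. Hence
$|z-z'|\ge\eta r$, since otherwise $A(z;2\eta r,r/4)$ would be split. Put
$T=B(z,3s)$ and $\hat T=B(z,4s)$, and define $T',\hat T'$ likewise. A path from
$\hat T$ to $V\cup\hat T'$ crosses $A(z;4s,\eta r/2)$. As this annulus is not
split, the path is connected within it to a path arriving from $U$ as in (a).
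The same reasoning applies at $z'$. So no path joins $U\cup\hat T$ to
$V\cup\hat T'$ off $B(x,r/2)$. In particular:

(b) Every path from $U\cup\hat T$ to $V\cup\hat T'$ meets $B(x,r-s/2)$.

For one fixed pair $(z,z')$ with $|z-z'|\ge\eta r$, the event ${\cal O}$ that
(a) and (b) hold has probability at least $\Pb[{\cal E}]/L^2$.

Let $\Gamma$ be a shortest coarse curve in $B(x,r-s)$ from $B(z,s)$ to
$B(z',s)$. Since $\eta L$ is large, we can select two of its steps far from
$\hat T$ and $\hat T'$. Let $S$ be the set of bonds that have an end in the
interior of $B$ and an end outside the union of $T$, $T'$ and the core. Let
${\cal P}$ be the event that $\Gamma$ carries a cable, that $A(z;2s,3s)$ and
$A(z';2s,3s)$ contain surrounding circuits, and that $S$ is $\ell$-insulating.
By step 2 and (P4), $\Pb[{\cal P}]\ge c$.

Condition (a) is increasing and does not involve the bonds with an end in the
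interior of $B$. Condition (b) is decreasing and does not involve the bonds of
$T$, $T'$ or the core. Thus (P4) applies, with the bonds of $T$ and $T'$ as
$S_+$ and with $S_-=S$. It gives
$\Pb[{\cal O}\cap{\cal P}]\ge c\,\Pb[{\cal E}]$.

It remains to check that ${\cal O}\cap{\cal P}\subset{\cal F}$. The paths in
(a) meet the two circuits, which are joined by the cable. This gives the bound
$L\tau$. Next, a path from $U$ to $V$ contains a minimal portion from
$U\cup\hat T$ to $V\cup\hat T'$. By insulation, this portion either stays
within $\ell$ of the exterior of $B$ or stays within $2\ell$ of $\Gamma$. The
first case is excluded by (b). In the second, it runs along $\Gamma$ from
$\hat T$ to $\hat T'$ and crosses both selected squares. This proves
Eq.~(\ref{insert}).

\step{5. Identification of $\psi$ with $\rho$}
Let $\ell$ be $g$-dominant and let $t=c\psi(\ell)$ be given by
Eq.~(\ref{element}). Apply step 4 to an $n\times n$ film with $n\ge L_0\ell$,
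where $L_0=100L$. Take the bars as $U,V$, and $\tau=(n+1)^2$.

If $B(x,r/2)$ is pivotal then so is $B(x,2r)$, and the latter event is
independent of the cleanliness of $B$. For central $x$ and $q$ small enough,
(P3) gives
\[
\Pb[{\cal E}]\ge c\,\pi_4(r/2,n)-Cq\,\pi_4(2r,n)\ge c\,(r/n)^{2-\kappa}.
\]
Choose $c(n/r)^2$ disjoint central boxes. If ${\cal F}$ occurs for $j\ge1$ of
them, the series rule gives $jt\le R_n<\infty$. Taking expectations,
\begin{equation}
\rho(n)\ge c\,(n/\ell)^\kappa\,\psi(\ell)\qquad(L_0\ell\le n\le N).
\label{lower}
\end{equation}

Let $m(n)$ maximize $\psi(m)/m^{\kappa/2}$ over $4\le m\le n$. This scale is
$1$-dominant. If $n\ge L_0m(n)$, Eq.~(\ref{lower}) and $\rho\le C\psi$ give
\[
c\,[n/m(n)]^{\kappa}\,\psi(m(n))\le\psi(n)\le[n/m(n)]^{\kappa/2}\,\psi(m(n)).
\]
Hence $m(n)\ge n/L_1$ for all $n\le N$, with a constant $L_1$.

Now take $\ell=m(n/(5L_0L_1))$. Then $\ell\asymp n$, $\ell\le n/L_0$ and
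$\ell\le m(n)/5$. By Eqs.~(\ref{lower}) and (\ref{sub}),
\[
C\psi(n)\ge\rho(n)\ge c\,\psi(\ell)\ge c'\,\psi(m(n))
\ge c''\max_{4\le m\le n}(n/m)^{\kappa/2}\psi(m).
\]
Thus $\psi\asymp\rho$, and every scale up to $N$ is $g$-dominant for one
constant $g$. Equations (\ref{element}) and (\ref{lower}) therefore hold at all
scales. Together with Eq.~(\ref{sub}), and with dominance for bounded ratios
$n/m$, this proves Eq.~(\ref{growth}).

\step{6. Series and parallel arrangements}
Let $4\le\ell\le N/100$ and $K=(N/\ell)^2$. Equation (\ref{mgf}) and Markov's
inequality give
\begin{equation}
\Pb[\,CK\rho(\ell)\le R_N<\infty\,]\le e^{-K}.
\label{t1}
\end{equation}

For the opposite bound, take a coarse serpentine with $\asymp K$ steps that
runs from one bar to the other and otherwise avoids the boundary. Require a
cable with all interior steps selected, and require the bonds of the film with
an end outside the core to be $\ell$-insulating. The film then conducts. Every
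crossing stays within $2\ell$ of the serpentine, so it crosses all the selected
squares. By step 2, (P4) and the series rule,
\begin{equation}
\Pb[\,cK\rho(\ell)\le R_N<\infty\,]\ge e^{-CK}.
\label{t2}
\end{equation}

Next take $\lfloor N/(2\ell)\rfloor$ disjoint horizontal strips of height
$\ell$. Each conducts with probability at least $e^{-C_1N/\ell}$. By
Eq.~(\ref{mgf}), the probability that it conducts with resistance above
$16(C_1+2)(N/\ell)\psi(\ell)$ is at most $e^{-(C_1+1)N/\ell}$. So its
resistance is at most this value with probability at least $e^{-CN/\ell}$. The
strips are independent and in parallel, whence
\begin{equation}
\Pb[\,R_N\le C\rho(\ell)\,]\ge e^{-CK}.
\label{t3}
\end{equation}

\step{7. Absence of short circuits}
To match Eq.~(\ref{t3}) we must exclude anomalously good conductors. Let $Y_n$
be the conductance between the two boundaries of $A(0;n,2n)$. We prove that for
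each $\epsilon>0$ there is an $M$ such that
\begin{equation}
\Pb[\,Y_n>M/\rho(n)\,]\le\epsilon\qquad(n\le N).
\label{tight}
\end{equation}
We may assume $n$ large.

We first treat a single bottleneck in the network $B(0,n)$. Call two crossing
clusters $U,V$ of $A(0;n/2,n)$ {\em $\delta$-pinched} if, for some
$y\in B(0,n/4)$, every path from $U$ to $V$ in $B(0,n)$ meets $B(y,\delta n)$.
We claim that for each $\epsilon'>0$ there are $\delta<1/4$ and $M'$ such that,
with probability at least $1-\epsilon'$,
\begin{equation}
\sum_{\delta\text{-pinched }U,V}\frac1{R(U,V)}\le\frac{M'}{\rho(n)}.
\label{pinch}
\end{equation}
The idea is that elements can be inserted around a well-conducting bottleneck
at many different scales, with nearly exclusive outcomes.

Freeze the bonds of the annulus and fix $U,V$. For an integer $J$, take scales
$\ell_j=4^j\ell_0$ and $r_j=L\ell_j$, $1\le j\le J$, with
$n/20\le r_J\le n/10$. Put $\delta=4^{-J}/20$. Let $t_j=c\rho(\ell_j)$ be given
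by Eq.~(\ref{element}), and put $\tau=\min_jt_j/(2L)$. By Eq.~(\ref{growth}),
$\tau\ge c_J\rho(n)$.

For $y\in B(0,n/4)$ let $x_j(y)$ be the nearest point of a grid of mesh
$r_j/10$. Then $B(y,\delta n)\subset B(x_j(y),r_j/2)$. The cleanliness of
$B(x_j(y),r_j)$ depends on bonds at distance between $0.7r_j$ and $1.3r_j$ from
$y$, so these $J$ events are independent. As $y$ varies, the sequence
$(x_j(y))_j$ takes at most $C^J$ values, with $C$ absolute. The probability
that some $y$ has fewer than $J/2$ clean boxes is at most $(2C)^Jq^{J/2}$. We
fix $q$, and with it $L$, so that this is at most $2^{-J}$.

Let $P$ be the probability that $U,V$ are $\delta$-pinched and
$R(U,V)\le\tau$. Summing over all the grid boxes $B$ of the $J$ scales and
using Eq.~(\ref{insert}),
\[
\frac J2\,(P-2^{-J})\le\sum_B\Pb[{\cal E}_B]\le C\sum_B\Pb[{\cal F}_B].
\]
Suppose that ${\cal F}$ occurs for both $B(x,r_j)$ and $B(x',r_i)$. Then
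$B(x',2r_i)$ meets both squares associated with the first box. Otherwise,
giving its regular bonds zero resistance would leave
$R(U,V)\ge t_j>L\tau$. Hence $4r_i\ge r_j/L$ and $|x-x'|\le r_j+2r_i$, and by
symmetry $4r_j\ge r_i/L$.

The number of events ${\cal F}_B$ that can occur together is therefore bounded
independently of $J$. It follows that $P\le C/J$. The number of crossing
clusters has a geometric tail, so taking $J$ large proves Eq.~(\ref{pinch}).

We turn to Eq.~(\ref{tight}). By (P1) and Menger's theorem there is a $\nu$
such that, with probability at least $1-\epsilon/2$, all crossings of
$A(0;4n/3,5n/3)$ can be cut by removing at most $\nu$ of its bonds. Let
${\cal I}$ be the set of nodes that remain connected to $B(0,4n/3)$ after the
removal. Call a regular bond a {\em gate} if exactly one of its ends is in
${\cal I}$. There are at most $\nu$ gates, and every crossing of $A(0;n,2n)$
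uses an odd number of them.

Define $n_1=n/10$ and $n_{i+1}=\delta_in_i/10$ for $i\le\nu^2$. We choose
$\delta_i$ and $M_i$ successively so that, with probability at least
$1-\epsilon/(2\nu^2)$, Eq.~(\ref{pinch}) holds with these parameters in all
boxes $B(x,n_i)$ with $x\in B(0,2n)$ on a grid of mesh $n_i/4$.

There are fewer than $\nu^2$ pairs of gates. For some $i$, therefore, no two
gates are at a distance in $(3n_{i+1},3n_i]$. The gates then form groups of
diameter at most $3n_{i+1}$, more than $3n_i$ apart. To each group we attach a
grid box $B(x,n_i)$ that contains no other gate, such that the group lies in
$B(y,\delta_in_i)$ for some $y\in B(x,n_i/4)$.

A crossing of $A(0;n,2n)$ uses an odd number of gates of some group. Hence so
does one of its maximal portions inside the attached box. This portion begins
and ends by crossing $A(x;n_i/2,n_i)$, which contains no gate. It does so once
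in a cluster $U\subset{\cal I}$ and once in a cluster $V$ disjoint from
${\cal I}$. These two clusters are $\delta_i$-pinched. The parallel rule now
gives $Y_n\le\nu M_i/\rho(n_i)$, and Eq.~(\ref{growth}) yields
Eq.~(\ref{tight}).

\step{8. The lower tail}
Define $\phi(n)$ by $\Ex\exp[Y_n/\phi(n)]=2$. For $m\le n/5$, consider the
$O(n^2/m^2)$ annuli $A(x;m,2m)$ with $x\in m\mathbb Z^2\cap B(0,3n)$. A path in
$B(0,2n)$ of diameter at least $n$ crosses at least $cn/m$ of them. Add their
optimal weights in Eq.~(\ref{duffin}) and multiply the sum by $Cm/n$. Since the
annuli have bounded overlap, this shows that $Y_n$ and $1/R_n$ are both at most
$C(m/n)^2$ times the sum of the conductances of the small annuli. These annuli
form $25$ classes of disjoint ones, so H\"older's inequality gives
\begin{equation}
\Ex\exp\frac{(n/m)^2\,G}{C_0\,\phi(m)}\le e^{C_0(n/m)^2},
\qquad G=Y_n\ \text{or}\ G=1/R_n .
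\label{mgf2}
\end{equation}

We show by induction on $n$ that $\phi(n)\rho(n)\le H$ for a large constant
$H$. By Eq.~(\ref{growth}) we can take for $m$ a fixed fraction of $n$ such
that $(n/m)^2\rho(m)\ge2C_0\rho(n)$. If $\phi(m)\rho(m)\le H$, then
Eq.~(\ref{mgf2}) gives $\Ex e^{2\rho(n)Y_n/H}\le C_2$, with $C_2$ independent
of $H$. Therefore
\[
\Ex e^{\rho(n)Y_n/H}\le e^{1/2}+\big(C_2\,\Pb[\rho(n)Y_n>H/2]\big)^{1/2}.
\]
By Eq.~(\ref{tight}) the right side is at most $2$ when $H$ is large. A large
$H$ also covers the initial values of $n$, which completes the induction.
Equation (\ref{mgf2}) with $n=N$ and $m=\ell$ now gives
\begin{equation}
\Pb[\,R_N\le c\rho(\ell)\,]\le e^{-K}.
\label{t4}
\end{equation}

Conditioning on $R_N<\infty$ changes the probabilities in
Eqs.~(\ref{t1})--(\ref{t3}) and (\ref{t4}) by a bounded factor. For
$C\le k\le N^2/C$ we apply each of these bounds with $\ell$ a suitable constant
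multiple of $N/\sqrt k$. By Eq.~(\ref{growth}) this gives Eq.~(\ref{main}). The
remaining values of $k$ follow from the monotonicity of $R_\pm$ and from
$1/2\le R_-(k)\le R_+(k)\le(N+1)^2$. The Theorem is proved.

\step{9. Shape of the distribution}
Let $\langle R\rangle=\rho(N)$ and $\sigma$ be the mean and the standard
deviation of $R_N$ under $\Pb^*$. Equations (\ref{main}) and (\ref{growth})
give $ck^{\kappa/2}\le R_+(k)/\langle R\rangle\le Ck^{1-\kappa/2}$. Thus, for
$x\ge C$,
\begin{equation}
\exp(-Cx^{2/\kappa})\le\Pb^*[R_N>x\langle R\rangle]\le\exp(-cx^{2/(2-\kappa)}),
\label{tail}
\end{equation}
where the lower bound requires $x\le cN^\kappa$. In particular
$\sigma\le C\langle R\rangle$. On the other hand,
$\sigma^2\ge e^{-k}[R_+(k)-R_-(k)]^2/4$. A large fixed $k$ then gives
$\sigma\ge c\langle R\rangle$ for all large $N$, so the film is not
self-averaging.

Because $R_N>0$, the normalized fluctuation $y=(R_N-\langle R\rangle)/\sigma$
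is bounded below by a constant independent of $N$. Every limiting distribution
of $y$, along any sequence in the window with $N\to\infty$, is therefore
supported on a half-line. This excludes the Gaussian. It also excludes
Eq.~(\ref{gumbel}) for every $a>0$ and for either sign of $b$. The
high-resistance tail gives a second obstruction to Eq.~(\ref{gumbel}): by
Eq.~(\ref{tail}) it decays faster than any exponential and more slowly than any
double exponential.

None of this assumes the existence of a critical exponent. If one adds the
usual scaling hypothesis $\rho(n)\asymp n^\zeta$, which we do not prove,
Eq.~(\ref{main}) becomes
\begin{equation}
-\ln\Pb^*[R_N>x\langle R\rangle]\asymp x^{\delta_+},\qquad
-\ln\Pb^*[R_N<\langle R\rangle/x]\asymp x^{\delta_-},
\end{equation}
for $C\le x\le cN^{2-\zeta}$ and $C\le x\le cN^{\zeta}$ respectively, with
\begin{equation}
\delta_+=\frac2{2-\zeta},\qquad\delta_-=\frac2\zeta,\qquad
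\frac1{\delta_+}+\frac1{\delta_-}=1 .
\end{equation}
Grassberger's numerical estimate $\zeta\simeq0.9826$ \cite{grassberger} would
give $\delta_+\simeq1.97$ and $\delta_-\simeq2.04$. The exponential BHP tail
corresponds to $\delta_+=1$.

\step{10. Weak bias}
No bond carries a current larger than $I$, so $T_e-T_0=O(I^2)$. Each bond
resistance and each switching probability thus changes by a factor $1+O(I^2)$.
The probability of any history of $j$ iterations changes by a factor
$\exp[O(jN^2I^2)]$.

Without bias the bonds relax independently and exponentially. After
$j=C\ln N$ iterations, from any initial state, every configuration has its
percolation weight to within a factor $2$. Now start the biased evolution in
its own steady state and compare the two evolutions over $j$ iterations. For
$I^2N^2\ln N\le c$, the two steady states give every configuration the same
weight up to a constant factor. Hence the Theorem and step 9 hold for these
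currents as well, with constants that also depend on the material parameters.

\section{CONCLUSIONS}

We have determined the resistance quantiles of a critically disordered film, up
to constant factors, at all probability levels. A fluctuation of probability
$e^{-k}$ is governed by the single length $N/\sqrt k$. The two tails are tied
by the relation $R_+(k)/R_-(k)\asymp k$, which contains no exponent and can be
tested on samples of a single size. The fluctuations remain non-Gaussian in the
large size limit, as proposed in Ref.~\cite{parr}, but they converge neither to
the BHP distribution nor to any other generalized Gumbel distribution.

These statements concern the conducting states of the stationary network in the
critical window, at vanishing or weak bias. They do not cover stronger
currents, or the statistics of runs stopped at the first failure. They are also
compatible with a good BHP fit over the finite range accessible to simulations.
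Whether strong Joule feedback modifies the tails remains open.

\end{document}
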